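# A short proof of Tenner's characterization of vexillary permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenner proved that a permutation $p$ avoids $2143$ if and only if every permutation containing $p$ has a reduced word with a shifted reduced word of $p$ as a factor. We prove one direction by a single extremal choice, and the other by counting the points in one rectangle. The proof also shows that "factor" can be replaced by "subword".

## 1. Introduction

Let $s_i$ be the transposition of $i$ and $i+1$. A *reduced word* of $w\in S_n$ is a shortest word $i_1\cdots i_\ell$ with $w=s_{i_1}\cdots s_{i_\ell}$, and we write $\ell(w)=\ell$. A *factor* of a word is a consecutive substring. The *shift* of a word by an integer $M\ge 0$ is obtained by adding $M$ to every letter. A permutation is *vexillary* if it avoids the pattern $2143$.

**Theorem** (Tenner [4, Theorem 3.8]). *A permutation $p$ is vexillary if and only if every permutation $w$ containing the pattern $p$ has a reduced word in which some shift of a reduced word of $p$ is a factor.*

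### Earlier proofs

The case $p=321$ is due to Billey, Jockusch and Stanley [1].

The proof in [4] makes an occurrence of $p$ consecutive by an eight-step algorithm. It needs a notion of "obstructed" entries and a separate termination analysis. For the converse, it inserts an entry into a specially chosen occurrence of $2143$ and argues that no sequence of length-reducing moves can make $p$ consecutive.

The simplest earlier proof I know is Tenner's second one [5, Theorem 3.9 and Corollary 4.1]. It is an induction on a statistic measuring the gaps in an occurrence. It has a base-case lemma and four cases, two of which call a looping procedure with two branches. Its converse concerns only "isolated" factors (see Section 5). Denton [3] obtained related factorizations for special families of patterns, using occurrences of minimal width.

### What is new

1. **The forward direction follows from one local statement, Lemma 1.** One can always remove an inversion by an adjacent transposition, or delete a corner point, and still contain $p$. No algorithm, gap statistic or inner loop is needed.
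2. **The converse follows from one count, Lemma 2.** It works for any occurrence of $2143$ and for arbitrary factors.
3. **The converse is strengthened from factors to subwords, Corollary 3.** I have not found this statement in the literature.

Several ingredients are Tenner's [4, 5]:

- shortening $w$ without disturbing an occurrence;
- trading a pattern entry for a non-pattern entry;
- the southwest/northeast dichotomy that opens the proof of Lemma 1;
- enlarging $2143$ to $21354$.

The counts in Lemma 2 are the classical rank numbers of Bruhat order. The simplification comes from the extremal choice in Lemma 1 and the rectangle in Lemma 2. The proof of the Theorem uses only the elementary facts in the next section.

## 2. Conventions

Identify $w\in S_n$ with its set of *points* $(i,w(i))$, lying in column $i$ and row $w(i)$. Columns are numbered from the left and rows from the bottom. For a point $x$, let $\mathrm{SW}(x)$ and $\mathrm{NE}(x)$ be the sets of points of $w$ strictly southwest and strictly northeast of $x$.

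An *inversion* is a pair of points, one northwest of the other. A set of points is *increasing* if it contains no inversion. An *occurrence* of $p$ in $w$ is a set of points in the same relative positions as the points of $p$. To *delete* a point is to remove its row and column and close the gaps.

We use three standard facts.

- **(F1)** The length $\ell(w)$ is the number of inversions. Passing to $ws_i$ exchanges columns $i$ and $i+1$, and passing to $s_iw$ exchanges rows $i$ and $i+1$. Either exchange alters the relative position of just one pair of points.
- **(F2)** Deleting a point $(n,n)$ leaves the reduced words unchanged. Deleting a point $(1,1)$ lowers all their letters by $1$.
- **(F3)** Rotating $w\in S_n$ by $180^\circ$ replaces each letter $i$ in its reduced words by $n-i$. Rotation preserves inversions and the pattern $2143$.

## 3. Vexillary patterns give factors

**Lemma 1.** *Let $p\in S_k$ be vexillary, and let $w\in S_n$ contain $p$, with $n>k$. Then some occurrence of $p$ omits a point $x$ of $w$ such that*

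*(a) $x$ is $(1,1)$ or $(n,n)$, or*

*(b) $x$ forms an inversion with a point in an adjacent row or column.*

*Proof.* Take an occurrence $P$ and a point $x\notin P$. The sets $P\cap \mathrm{SW}(x)$ and $P\cap\mathrm{NE}(x)$ cannot both contain an inversion, since the two inversions would form a $2143$ in $P$. Rotating $p$ and $w$ if necessary, we may assume that

$$x\notin P\quad\text{and}\quad P\cap\mathrm{SW}(x)\text{ is increasing.}\tag{1}$$

Among all pairs $(P,x)$ satisfying (1), choose one with $x=(i,j)$ as far left as possible. Every point of $\mathrm{SW}(x)$ lies in $P$, since otherwise it would be a better choice than $x$. Hence $\mathrm{SW}(x)$ is increasing.

Suppose that (a) and (b) both fail. Since $x\ne(1,1)$, there is a point in column $i-1$ or row $j-1$. Since (b) fails, any such point lies in $\mathrm{SW}(x)$. Thus $i,j>1$, and $\mathrm{SW}(x)$ meets both column $i-1$ and row $j-1$. The rightmost point of an increasing set is also its highest, so $y=(i-1,j-1)$ belongs to $\mathrm{SW}(x)\subseteq P$.

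Every other point has the same position relative to $x$ as to $y$. So replacing $y$ by $x$ in $P$ gives another occurrence $P'$. The pair $(P',y)$ satisfies (1) and $y$ is left of $x$, a contradiction. ∎

*Proof of the forward direction.* Fix a vexillary $p\in S_k$, and let $w\in S_n$ contain $p$. We induct on $n+\ell(w)$. If $n=k$, then $w=p$ and there is nothing to prove. Otherwise take $x$ from Lemma 1.

In case (a), delete $x$. The result still contains $p$, so by induction it has a reduced word with the required factor. By (F2), this word or its shift by $1$ is a reduced word of $w$.

In case (b), exchange the two adjacent columns or rows. By (F1), the result $ws_i$ or $s_iw$ has length $\ell(w)-1$. It still contains $p$, because $x$ is outside the occurrence. By induction it has a reduced word with the required factor. Appending or prepending $i$ gives a reduced word of $w$. ∎

## 4. Non-vexillary patterns do not

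Suppose that $p\in S_k$ contains $2143$. Insert a point $x$, in a new row and column, northeast of the "$21$" and southwest of the "$43$". The resulting $w\in S_{k+1}$ contains $p$, so the next lemma completes the proof of the Theorem.

**Lemma 2.** *Let $x$ be a point of $w\in S_{k+1}$ such that $\mathrm{SW}(x)$ and $\mathrm{NE}(x)$ each contain an inversion. Let $p\in S_k$ be obtained by deleting $x$. Then no reduced word of $w$ has a shift of a reduced word of $p$ as a factor.*

*Proof.* Suppose that there is such a factor, with shift $M$.

*Reduction to $M=0$.* If $p(k)=k$, the corresponding point of $w$ lies northeast of the inversion in $\mathrm{NE}(x)$, hence northeast of $x$. It is therefore $(k+1,k+1)$, and by (F2) we may delete it from both permutations. So assume $p(k)\neq k$.

Every reduced word of $p$ now uses the letter $k-1$, and the letters for $w$ are at most $k$. Hence $M\le 1$. If $M=1$, rotate $p$ and $w$. This preserves the hypotheses and turns each letter $i+1$ of the factor into $k-i$. By (F3), the factor becomes an unshifted reduced word of the rotated $p$. So assume $M=0$.

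*The count.* Build the reduced word of $w$ from the factor by adding one letter at a time at either end. This transforms $p$, with the point $(k+1,k+1)$ appended, into $w$. Each step exchanges adjacent columns or rows and creates an inversion. If such an exchange moves one of its two points into a rectangle $B=[1,a]\times[1,b]$, it moves the other one out. Therefore

$$|w\cap B|\le |p\cap B|\qquad\text{for all }a,b\le k.\tag{2}$$

Take an inversion in $\mathrm{NE}(x)$. Choose $a$ and $b$ so that its upper point is in column $a+1$ and its lower point is in row $b+1$. Then $x\in B$. Both points of the inversion lie outside $B^+=[1,a+1]\times[1,b+1]$, so $w\cap B^+=w\cap B$.

Deleting $x$ moves each remaining point at most one step left and at most one step down. So every point of $p\cap B$ comes from a point of $w\cap B^+$ other than $x$. This gives

$$|p\cap B|\le |w\cap B^+|-1=|w\cap B|-1,$$

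contradicting (2). ∎

## 5. Complements

Nothing in this section is needed for the Theorem.

### Subwords

A *subword* is a subsequence that need not be consecutive.

**Corollary 3.** *A permutation $p$ is vexillary if and only if every permutation containing $p$ has a reduced word in which some shift of a reduced word of $p$ is a subword.*

*Proof.* Factors are subwords, which gives one direction. For the other, the proof of Lemma 2 used consecutiveness only to obtain (2). If a reduced word of $v$ is a subword of a reduced word of $w$, then $v\le w$ in Bruhat order [2, Theorem 2.2.2]. This implies $|w\cap B|\le|v\cap B|$ for every $B=[1,a]\times[1,b]$ [2, Theorem 2.1.5]. So (2), and with it Lemma 2, holds for subwords. ∎

### Arbitrary patterns

Section 3 also yields the factor under the weaker hypothesis considered in [5]. Let $p$ be any permutation. Call an occurrence $P$ of $p$ *unspread* if, for every $x\notin P$, at least one of $P\cap\mathrm{SW}(x)$ and $P\cap\mathrm{NE}(x)$ is increasing.

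**Corollary 4.** *If $w$ has an unspread occurrence of $p$, then some reduced word of $w$ has a shift of a reduced word of $p$ as a factor.*

*Proof.* Repeat Section 3 using only unspread occurrences. Vexillarity was used only for the dichotomy that is now assumed. It remains to check that the three operations keep an occurrence unspread.

- Deleting an omitted corner point clearly does.
- Replacing $y$ by $x$ does, because $\mathrm{SW}(y)$ is increasing and all other points are placed alike relative to $x$ and $y$.
- In case (b), the proof of Lemma 1 gives, up to rotation, a point $x$ with $\mathrm{SW}(x)$ increasing that forms an inversion with the point in the preceding column or row. The exchange leaves $\mathrm{SW}(x)$ unchanged and alters no other pair. ∎

### Isolated factors

A remark following the Theorem in [4], and the restatement in [5, Corollary 4.1], assert that the factor can also be chosen *isolated*. For a factor $\mathbf b$ of a reduced word $\mathbf{abc}$, this requires in particular that no letter of $\mathbf b$ can end a reduced word for the product of $\mathbf a$, or begin one for the product of $\mathbf c$.

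This condition is not part of the Theorem, and it cannot be added in general. The permutation $51324$ contains the vexillary pattern $4123$, whose only reduced word is $321$. The reduced words of $51324$ are $24321$, $42321$, $43231$ and $43213$. The shifted factors in them are

$$24[321],\quad 2[432]1,\quad 42[321],\quad [432]31,\quad [432]13,\quad 4[321]3.$$

In each case a letter $2$ or $3$ outside the factor is adjacent to it, or becomes adjacent after one commutation. So none is isolated. Denton [3] notes the analogous failure for the pattern $123$ in $1324$.

## References

[1] S. C. Billey, W. Jockusch and R. P. Stanley, *Some combinatorial properties of Schubert polynomials*, J. Algebraic Combin. 2 (1993), 345–374.

[2] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[3] T. Denton, *Algebraic and affine pattern avoidance*, arXiv:1303.3767.

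[4] B. E. Tenner, *Reduced decompositions and permutation patterns*, J. Algebraic Combin. 24 (2006), 263–284; arXiv:math/0506242.

[5] B. E. Tenner, *Reduced word manipulation: patterns and enumeration*, J. Algebraic Combin. 46 (2017), 189–217; arXiv:1503.05205.

Statements from [4] and [5] are cited as they appear in the arXiv versions.
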